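\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newcommand\R{{\mathbb R}}
\newcommand\cA{{\mathcal A}}
\newcommand\cD{{\mathcal D}}
\newcommand\cH{{\mathcal H}}
\newcommand\cK{{\mathcal K}}
\newcommand\eps{\varepsilon}
\renewcommand\d{\partial}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Uniqueness of timelike minimal surfaces\\ with gradient in $L^q_tC^{1/2}_x$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that weak solutions of the timelike minimal surface equation with
gradient in $L^q_tC^{1/2}_x$, $q>2$, are determined by their Cauchy data, in
every dimension and codimension. We also show that the rough solutions of Ai,
Ifrim and Tataru are unconditionally unique.
\end{abstract}

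\section{Introduction}

A submanifold of Minkowski space is timelike if its induced metric is
Lorentzian, and minimal if it is a stationary point of the area. These
submanifolds are the hyperbolic counterpart of classical minimal surfaces. In
physics they describe the motion of relativistic strings and membranes.

Locally, such a submanifold of dimension $d=1+n$ in $\R^{d+k}$ is the graph of a
map $u(t,x')\in\R^k$, $x'\in\R^n$. Let $m=\mathrm{diag}(-1,1,\dots,1)$. The
induced metric is $g_{ab}=m_{ab}+\d_au\cdot\d_bu$, and the Euler--Lagrange
equation of the area is
\begin{equation}\label{ms}
\d_a(G^{ab}\d_bu)=0,\qquad G^{ab}=\sqrt{-\det g}\;g^{ab}.
\end{equation}
For $k=1$ this is the scalar Born--Infeld equation
\[
\d_t\frac{u_t}{\sqrt{1+|\nabla u|^2-u_t^2}}
=\nabla\cdot\frac{\nabla u}{\sqrt{1+|\nabla u|^2-u_t^2}} .
\]
We call $u$ a \emph{weak solution} if it is $C^1$, $\det g<0$, and \eqref{ms}
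holds in the sense of distributions. We write $u[t]=(u(t),u_t(t))$ and
$\cH^s=H^s\times H^{s-1}$.

Equation \eqref{ms} is a quasilinear wave system with scaling exponent
$s_c=n/2+1$. The energy method gives uniqueness when
$\d^2u\in L^1_tL^\infty_x$, and well-posedness in $\cH^s$ for $s>s_c+1$; see
Hughes, Kato and Marsden \cite{HKM}, and Milbredt \cite{Mi} for the geometric
Cauchy problem. Smith and Tataru \cite{ST} reached $s>s_c+3/4$ for $n=2$ and
$s>s_c+1/2$ for $n=3,4,5$. Their solutions still satisfy
$\d^2u\in L^1_tL^\infty_x$.

Two works go below this level. For $k=1$, Ai, Ifrim and Tataru \cite{AIT}
proved local well-posedness for
\begin{equation}\label{range}
s>s_c+\tfrac38\quad(n=2),\qquad s>s_c+\tfrac14\quad(n\ge3).
\end{equation}
There uniqueness means that rough solutions are the unique limits of smooth
ones. Moschidis and Rodnianski \cite{MR} treated small data on the three-torus
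with $s>s_c+1/6$, in any codimension. They prove geometric uniqueness among the
immersions obeying the bounds of their existence theorem. These include $H^s$
bounds and an $L^1_tL^\infty_x$ bound for $\d g$ in suitable coordinates.

Both theories are governed by a norm at the level of
$\d u\in L^2_tC^{1/2}_x$, which is scale invariant. For instance, the solutions
of \cite{AIT} continue as long as $\d u\in L^2_tB^{1/2}_{\infty,2}$. Two
questions remain. Does regularity of this kind by itself force uniqueness? And
can there be other weak solutions in $L^\infty_t\cH^s$ besides the limit of
smooth solutions? Our main result answers the first question, with an
arbitrarily small loss of time integrability.

\begin{theorem}\label{main}
Let $n,k\ge1$, $2<q\le\infty$ and $\cK=\{0\le t<T,\ |x'|<R-t\}$. Let
$u,v\in C^1(\cK;\R^k)$ be weak solutions of \eqref{ms} such that
\[
\d u,\ \d v\in L^q(I;C^{1/2}(B))
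\]
for every compact cylinder $I\times B\subset\cK$. If $u[0]=v[0]$ on
$\{|x'|<R\}$, then $u=v$ in $\cK$.
\end{theorem}

We assume no Sobolev regularity, smallness, energy inequality or approximation
by smooth solutions. In particular, solutions of class $C^{1,1/2}$ are unique.
This class contains the plane waves $f(t-x^1)$ with $f\in C^{1,1/2}$, which need
not lie in $H^s_{loc}$ for any $s>3/2$. The second question is answered by the
next theorem.

\begin{theorem}\label{uncond}
Let $k=1$ and let $s$ satisfy \eqref{range}. Let $u,v$ be weak solutions on
$[0,T]\times\R^n$ which are bounded in $\cH^s$ and for which $-\det g$ is
bounded away from zero. If $u[0]=v[0]$, then $u=v$.
\end{theorem}

We do not settle the case $q=2$ of Theorem \ref{main}, and we do not claim that
the exponent $1/2$ is optimal.

To prove Theorem \ref{main} we reparametrize each surface so that its
oscillations at every scale are normal to its average at that scale. This is
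expressed by a paraproduct in the sense of Bony \cite{Bo}. We build it from
mollifiers supported in a cone, so that the parametrization depends only on the
past. In this gauge the metric is log-Lipschitz, up to a weight which is
integrable in time. The gain of regularity of the metric in good coordinates is
the main observation of \cite{MR}, where it comes from the Gauss equation and a
different gauge. It is also related to the commutator estimate used for
isometric immersions by Conti, De Lellis and Sz\'ekelyhidi \cite{CDS}.

We then bound the derivative of the difference of the two parametrizations at
the level of $H^{-1/2}$. The linearized equation is studied at this level in
\cite{AIT}, and Kato and Koch \cite{KK} estimated differences there for the
modified Schr\"odinger map. In our gauge the tangential part of the difference
gains half a derivative, and the normal part obeys an elementary energy
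estimate. One logarithm is lost, and we absorb it as in Yudovich's theorem
\cite{Yu}. Theorem \ref{uncond} follows by combining Theorem \ref{main} and the
results of \cite{AIT} with the error estimate for Lipschitz semigroups, as used
by Bressan \cite{Br} for conservation laws.

Notation: Points of $\R^d$ are $x=(x^0,x')$ with $x^0=t$, and $\d$ is the
space-time gradient. Repeated indices $a,b,c\in\{0,\dots,n\}$ are summed. The
Minkowski product of $\R^{d+k}$ is $\la\cdot,\cdot\ra$, while $|\cdot|$ is the
Euclidean norm. We put $\iota(x)=(x,0)\in\R^{d+k}$ and $e_a=\d_a\iota$. The
uncentered maximal operator is $M$, and $A_1(\Lambda)$ is the class of locally
integrable $f\ge0$ with $Mf\le\Lambda f$ almost everywhere.

\section{Preliminary results}

We first quote the existence theory, which is needed only for Theorem
\ref{uncond}. Let $\cD(R,c)$ be the set of data $f=(f_0,f_1)$ with
$\|f\|_{\cH^s}\le R$ and $1+|\nabla f_0|^2-f_1^2\ge c$.

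\begin{theorem}[{\cite[Section 1.3]{AIT}}]\label{ait}
Let $k=1$, let $s$ satisfy \eqref{range}, and let $R,c>0$. There are
$T_0,L,\delta_0>0$ such that every $f\in\cD(R,c)$ is the datum of a solution
$u[t]=\Phi_tf$ of norm at most $L$ in $C([0,T_0];\cH^s)$, with
$\la D_{x'}\ra^{1/2+\delta_0}\d u\in L^2_tL^\infty_x$. Moreover, for some
$s_0\le1$ and all $f,f'\in\cD(R,c)$,
\begin{equation}\label{lip}
\|\Phi_tf-\Phi_tf'\|_{\cH^{s_0}}\le L\|f-f'\|_{\cH^{s_0}},\qquad 0\le t\le T_0.
\end{equation}
\end{theorem}

Here $s_0=1/2$. For $n=2$ the linearized theory of \cite{AIT} uses $5/8$
instead, and either value serves our purpose.

In Theorem \ref{main} we may assume $q<\infty$. We put $2\delta=1/2-1/q$ and
$r=(2+q)/2$. The equation turns spatial regularity into space-time regularity.

\begin{lemma}\label{morrey}
Let $u$ be as in Theorem \ref{main}. Every point of $\cK$ has a closed cube
$Q_0$ as a relative neighborhood such that $\d u\in C^{2\delta}(Q_0)$ and, for
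some $\beta_0\in L^r$,
\begin{equation}\label{point}
|\d u(x)-\d u(y)|\le\beta_0(x^0)|x-y|^{1/2},\qquad x,y\in Q_0 .
\end{equation}
\end{lemma}

\begin{proof}
The Lagrangian is
\[
\mathcal L=\sqrt{-\det g}=\sqrt{\det(I+\nabla u^T\nabla u)}\,
\sqrt{1-u_t\cdot(I+\nabla u\nabla u^T)^{-1}u_t},
\]
and $\pi^a=\d\mathcal L/\d(\d_au)$ equals $G^{ab}\d_bu$. The Hessian of
$\mathcal L$ in $u_t$ is negative definite. Hence
$\d u\mapsto U=(\nabla u,\pi^0)$ is a local diffeomorphism, and we take $Q_0$ so
small that it is bi-Lipschitz on the range of $\d u$. By \eqref{ms},
\begin{equation}\label{system}
\d_tU=\nabla\cdot F(\d u)
\end{equation}
with a smooth function $F$.

Let $b(t)$ be the $C^{1/2}$ seminorm of $\d u(t,\cdot)$ on the cross section of
$Q_0$. Let $Q=I\times Q'\subset Q_0$ be a cube of side $\ell$, and let $c(t)$ be
the average of $U(t,\cdot)$ against a normalized smooth bump on $Q'$. Then
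$|U-c|\lesssim\ell^{1/2}b$ on $Q$, and \eqref{system} gives
$|c'|\lesssim\ell^{-1/2}b$. So the mean oscillation of $U$ on $Q$ is at most
\[
C\ell^{-1/2}\int_Ib\,dt\le C\ell^{2\delta}\|b\|_{L^q(I)} .
\]
This holds for every subcube of $Q$ as well. By Campanato's lemma the
oscillation of $U$ on $Q$ obeys the same bound. This proves
$\d u\in C^{2\delta}$, and \eqref{point} with $\beta_0=C(M(b^q))^{1/q}$. This
function lies in weak $L^q$, and hence locally in $L^r$.
\end{proof}

For a $C^1$ timelike immersion $X$ we define $g_{ab}=\la\d_aX,\d_bX\ra$, and $G$
as in \eqref{ms}. The parametric minimal surface equation is
\begin{equation}\label{param}
\d_a(G^{ab}\d_bX)=0 .
\end{equation}
Its weak form is invariant under $C^1$ changes of the parameters and under
isometries of Minkowski space. In the appendix we check that $X(x)=(x,u(x))$
solves \eqref{param} if $u$ is as in Theorem \ref{main}.

The core of the paper is the following local statement.

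\begin{proposition}\label{local}
Given $0<\delta<1/2$, $0\le\kappa<1$ and $\Lambda\ge1$, there is $\eps>0$ with
the following property. Let $\psi:\R^n\to\R$ be $\kappa$-Lipschitz with
$\psi(0)=0$, and put $P_0=\{x^0\le\psi(x')\}$. Let $\beta\ge1$ be a function on
$\R$ with $\beta^2\in A_1(\Lambda)$. Suppose that $X_0=\iota+Y_0$ and
$\tilde X_0=\iota+\tilde Y_0$ are maps $\R^d\to\R^{d+k}$ such that:
\begin{enumerate}
\item[(a)] both $Z=Y_0$ and $Z=\tilde Y_0$ satisfy
$\|Z\|_{C^{1,\delta}}\le\eps$ and, for almost all $(x,y)$,
\[
|\d Z(x)-\d Z(y)|\le(\beta(x^0)+\beta(y^0))|x-y|^{1/2};
\]
\item[(b)] $X_0=\tilde X_0$ on $P_0$;
\item[(c)] $X_0$ and $\tilde X_0$ solve \eqref{param} in
$\Omega\setminus P_0$, for an open neighborhood $\Omega$ of $0$.
\end{enumerate}
Then there are $C^1$ diffeomorphisms $\chi,\tilde\chi$ of $\R^d$ and a point
$x_*$ such that $\chi(x_*)=\tilde\chi(x_*)=0$ and
$X_0\circ\chi=\tilde X_0\circ\tilde\chi$ near $x_*$.
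\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}, assuming Proposition \ref{local}]
Let $E$ be the closure in $\cK$ of $\{u\ne v\}$, and suppose that
$(t_1,x_1')\in E$. For small $\eta>0$ the function
$\Theta=t+(\eta^2+|x'-x_1'|^2)^{1/2}$ has the compact sublevel set
$\cK\cap\{\Theta\le t_1+\eta\}$. So $\Theta$ attains its minimum over $E$ at a
point $z$.

If $z^0>0$, then $u=v$ on $\{\Theta\le\Theta(z)\}$ near $z$. If $z^0=0$, we
replace $\Theta$ by $t$, and near $z$ we extend both $u$ and $v$ to $t<0$ by the
same function $3u(-t,x')-2u(-2t,x')$. The extensions are $C^{1,2\delta}$ because
the Cauchy data agree. In both cases we have, near $z$:
\begin{itemize}
\item $u=v$ on $\{\Theta\le\Theta(z)\}$;
\item both graphs solve \eqref{param} on $\{\Theta>\Theta(z)\}$;
\item $\d u$ and $\d v$ have increments at most
$(\beta_1(x^0)+\beta_1(y^0))|x-y|^{1/2}$, with $\beta_1\in L^r$.
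\end{itemize}
The last property is \eqref{point} if $z^0>0$. If $z^0=0$ we take
$\beta_1(t)=C\beta_0(|t|)+C\beta_0(2|t|)$, and we compare points on opposite
sides of $\{t=0\}$ through the point where their segment meets it.

Since $g\ge m$, the level sets of $t$ and of $\Theta$ are spacelike for $g(z)$.
Choose affine coordinates centered at $z$ in which $g(z)=m$ and the new $x^0$ is
a positive multiple of $t-z^0$. Near $0$ the set $\{\Theta\le\Theta(z)\}$ then
coincides with a set $P_0$ as in the proposition, for some $\kappa<1$. After an
isometry of $\R^{d+k}$ the two graphs take the form $\iota+Y_0$ and
$\iota+\tilde Y_0$, where $Y_0$, $\tilde Y_0$ and their derivatives vanish at
$0$.

We multiply $Y_0$ and $\tilde Y_0$ by the same cutoff at scale $\varrho$. Their
$C^{1,\delta}$ norms become $O(\varrho^\delta)$, and the bound on the increments
persists with a compactly supported $\beta_2\in L^r$ in place of $\beta_1$. Put
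$\beta^2=1+(M(\beta_2^r))^{2/r}$. Since $2/r<1$, the theorem of Coifman and
Rochberg \cite{CR} gives $\beta^2\in A_1(\Lambda)$ with $\Lambda$ depending only
on $r$. Also $\beta\ge\beta_2$ almost everywhere. So the proposition applies for
small $\varrho$, and the two graphs coincide near $z$. This contradicts
$z\in E$.
\end{proof}

In Sections \ref{calc}--\ref{diff} we assume the hypotheses of Proposition
\ref{local}. Implicit constants depend only on $n,k,\delta,\kappa,\Lambda$ and on
the number of derivatives taken. The number $\eps$ is small in terms of
$n,k,\delta,\kappa,\Lambda$.

\section{Calculus with retarded mollifiers}\label{calc}

Let $\Gamma=\{|x'|\le x^0/2\}$. Fix $\varphi\in C_0^\infty$ supported in
$\Gamma\cap\{|x|\le1/2\}$ with $\int\varphi=1$ and $\int x\varphi=0$. For
$j\ge0$ put $\varphi_j(x)=2^{jd}\varphi(2^jx)$ and
\[
R_jf=\varphi_j*f,\qquad S_j=R_j^2,\qquad \Delta_j=S_{j+1}-S_j .
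\]
The values of these operators at $x$ depend only on $f$ in $x-\Gamma$. We have
\begin{equation}\label{kernel}
(R_{j+1}-R_j)f(x)=\int_{2^{-j-1}}^{2^{-j}}\int\varphi(y)\,y\cdot\d f(x-sy)\,dy\,ds ,
\end{equation}
and the same formula holds for $\Delta_j$ with $\varphi*\varphi$ in place of
$\varphi$. For $Y,Z\in C^{1,\delta}(\R^d;\R^{d+k})$ we define the paraproduct
\[
B_a(Y,Z)=\sum_{j\ge0}\la\d_aS_jY,\Delta_jZ\ra .
\]

We use moduli of the form $\omega(x,\ell)=w(x)\ell^{1/2}+\eta\ell^\delta$, where
$\eta\ge0$, $w\ge0$ and $Mw\lesssim w$. Let $[f]_\omega$ be the least constant
such that, for almost all $(x,y)$,
\[
|f(x)-f(y)|\le[f]_\omega\bigl(\omega(x,|x-y|)+\omega(y,|x-y|)\bigr).
\]
The choice $w=0$, $\eta=1$ gives the $C^\delta$ seminorm, up to a factor $2$.

\begin{lemma}\label{para}
Let $Y,Z\in C^{1,\delta}$. If $[\d Z]_\omega\le1$, then for almost every $x$ and
all $|z-x|\le2^{-j}$,
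\begin{equation}\label{blocks}
\begin{aligned}
|\d^l\Delta_jZ(z)|&\lesssim2^{(l-1)j}\omega(x,2^{-j})&&(l\ge0),\\
|\d^lS_jZ(z)|&\lesssim2^{(l-1)j}\omega(x,2^{-j})&&(l\ge2),\\
|\d S_jZ(x)-\d Z(x)|&\lesssim\omega(x,2^{-j}).
\end{aligned}
\end{equation}
Moreover,
\begin{gather}
[\d B(Y,Z)]_\omega\lesssim\|\d Y\|_\infty[\d Z]_\omega,\qquad
\|B(Y,Z)\|_{C^{1,\delta}}\lesssim\|Y\|_{C^{1,\delta}}\|Z\|_{C^{1,\delta}},
\label{B1}\\
|B(Y,Z)(x)|+|B(Z,Y)(x)|\lesssim\|Y\|_{C^{1,\delta}}\sup_{x-\Gamma}|Z| .
\label{B2}
\end{gather}
\end{lemma}

\begin{proof}
Each quantity in \eqref{blocks} is the integral of $\d Z-\d Z(x)$ against a
kernel supported in the ball of radius $2^{1-j}$ about $x$. For $\Delta_j$ this
follows from \eqref{kernel} and the vanishing first moments. The kernel is
$O(2^{jd}2^{(l-1)j})$, with $l=1$ in the third line. Now use $Mw\lesssim w$.

For \eqref{B1} we normalize $\|\d Y\|_\infty=[\d Z]_\omega=1$ and put
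$b_j=\d\la\d_aS_jY,\Delta_jZ\ra$. By \eqref{blocks},
\[
|b_j(z)|+2^{-j}|\d b_j(z)|\lesssim\omega(x,2^{-j}),\qquad|z-x|\le2^{-j}.
\]
With $\ell=|x-y|$, the sum $\sum_j|b_j(x)-b_j(y)|$ is therefore bounded by a
constant times
\[
\sum_{2^{-j}\ge\ell}2^j\ell\,\omega(x,2^{-j})
+\sum_{2^{-j}<\ell}\bigl(\omega(x,2^{-j})+\omega(y,2^{-j})\bigr)
\lesssim\omega(x,\ell)+\omega(y,\ell).
\]
This is the first bound. The second follows with $w=0$, since the series for $B$
and $\d B$ then converge geometrically.

In \eqref{B2}, the terms of $B(Z,Y)$ are bounded by $2^j2^{-(1+\delta)j}$ times
the right hand side. For $B(Y,Z)$ we sum by parts:
\[
B_a(Y,Z)=\la\d_aY,Z\ra-\la\d_aS_0Y,S_0Z\ra-\sum_{j\ge0}\la\d_a\Delta_jY,S_{j+1}Z\ra .
\qedhere
\]
\end{proof}

We can now fix the gauge.

\begin{lemma}\label{gauge}
There is a diffeomorphism $\chi=\mathrm{id}+\xi$ with
$\|\xi\|_{C^{1,\delta}}\lesssim\eps$ such that $X=X_0\circ\chi=\iota+Y$ satisfies
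$\|Y\|_{C^{1,\delta}}\lesssim\eps$ and
\begin{equation}\label{normal}
\la e_a,Y\ra+B_a(Y,Y)=0,\qquad a=0,\dots,n.
\end{equation}
Define $\tilde\chi,\tilde X,\tilde Y$ in the same way from $\tilde X_0$, and put
\[
w^2=\beta(\chi^0)^2+\beta(\tilde\chi^0)^2,\qquad P=\chi^{-1}(P_0).
\]
Then $M(w^2)\lesssim w^2$, and both $Z=Y$ and $Z=\tilde Y$ satisfy
\begin{equation}\label{holder}
|\d Z(x)-\d Z(y)|\lesssim(w(x)+w(y))|x-y|^{1/2}
\end{equation}
almost everywhere. Furthermore $P-\Gamma\subset P$, $P=\tilde\chi^{-1}(P_0)$, and
on $P$ we have $\chi=\tilde\chi$ and $X=\tilde X$.
\end{lemma}

\begin{proof}
Since $Y=\iota(\xi)+Y_0\circ\chi$, condition \eqref{normal} is the fixed point
equation
\begin{equation}\label{fix}
m_{ab}\xi^b=-\la e_a,Y_0\circ\chi\ra-B_a(Y,Y).
\end{equation}
By \eqref{B1} the right hand side maps the ball
$\|\xi\|_{C^{1,\delta}}\le C_0\eps$ into itself, if $C_0$ is large and $\eps$ is
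small. This ball is complete for the supremum norm. By \eqref{B2} the map is a
contraction for that norm, with constant $O(\eps)$. This gives $\xi$.

For $y\in\Gamma$ we have $\chi(x-y)=\chi(x)-y+O(\eps|y|)$. Hence
$P-\Gamma\subset P$. On $P$ we have $Y_0\circ\chi=\tilde Y_0\circ\chi$. So
\eqref{fix} and \eqref{B2} give
$\sup_P|\xi-\tilde\xi|\lesssim\eps\sup_P|\xi-\tilde\xi|$. Thus $\chi=\tilde\chi$
and $X=\tilde X$ on $P$, and $\tilde\chi(P)=P_0$.

The bound $M(w^2)\lesssim w^2$ follows from $\beta^2\in A_1(\Lambda)$, since
$\chi$ and $\tilde\chi$ are bi-Lipschitz. It implies $Mw\lesssim w$. Take the
modulus $\omega$ with this $w$ and any $\eta>0$. Then $[\d\xi]_\omega$ is finite,
and hypothesis (a) gives
\[
[\d(Y_0\circ\chi)]_\omega\lesssim1+\eps[\d\xi]_\omega,\qquad
[\d Y]_\omega\lesssim1+[\d\xi]_\omega .
\]
By \eqref{fix} and \eqref{B1}, $[\d\xi]_\omega\lesssim1+\eps[\d\xi]_\omega$.
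Hence $[\d Y]_\omega\lesssim1$ uniformly in $\eta$, and \eqref{holder} follows as
$\eta\to0$.
\end{proof}

Put
\[
\rho_j=\min(\eps,2^{-j/2}w).
\]
We apply Lemma \ref{para} once with the $C^\delta$ modulus and once with
\eqref{holder}. This shows that $Y$ and $\tilde Y$ satisfy \eqref{blocks} with
$\rho_j(x)$ in place of $\omega(x,2^{-j})$. In particular, for $i\ge j$ and almost
all $(x,y)$ with $|x-y|\le2^{-j}$,
\begin{equation}\label{tilt}
|\d S_j\tilde X(x)-\d\tilde X(y)|+|\d S_j\tilde X(x)-\d S_i\tilde X(y)|
\lesssim\rho_j(x)+\rho_j(y).
\end{equation}

From now on $g,G$ belong to $X$, and $\tilde g,\tilde G$ belong to $\tilde X$.
The next lemma shows the effect of the gauge on the metric.

\begin{lemma}\label{metric}
We have
\begin{equation}\label{gsum}
\begin{gathered}
g_{ab}=m_{ab}+\la\d_aS_0Y,\d_bS_0Y\ra+\sum_{i\ge0}Q_{i,ab},\\
Q_{i,ab}=\la\d_a\Delta_iY,\d_b\Delta_iY\ra-2\la\d_a\d_bS_iY,\Delta_iY\ra .
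\end{gathered}
\end{equation}
There are smooth symmetric matrices $G_j$ such that $|G_j^{ab}-m^{ab}|\lesssim\eps$
and, for almost every $x$ and all $|z-x|\le2^{-j}$,
\begin{equation}\label{Gj}
|G(x)-G_j(x)|\lesssim2^{-j}w(x)^2,\qquad|\d G_j(z)|\lesssim(j+1)w(x)^2 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{normal},
\[
g_{ab}=m_{ab}-\d_bB_a(Y,Y)-\d_aB_b(Y,Y)+\la\d_aY,\d_bY\ra .
\]
The last term is $\la\d_aS_0Y,\d_bS_0Y\ra$ plus the telescoping series
\[
\sum_{i\ge0}\bigl(\la\d_aS_iY,\d_b\Delta_iY\ra+\la\d_bS_iY,\d_a\Delta_iY\ra
+\la\d_a\Delta_iY,\d_b\Delta_iY\ra\bigr).
\]
The first two terms in the sum cancel against those in which the derivative of
$B$ falls on $\Delta_iY$. This proves \eqref{gsum}.

By \eqref{blocks} we have $|Q_i|\lesssim\min(\eps^22^{-2\delta i},2^{-i}w^2)$, and
$|\d Q_i(z)|\lesssim w(x)^2$ for $|z-x|\le2^{-i}$. Let $g_j$ be given by
\eqref{gsum} with the sum restricted to $i<j$. Then
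$G_j=\sqrt{-\det g_j}\,g_j^{-1}$ has the stated properties.
\end{proof}

\section{The energy estimate}

Let $x_*=\chi^{-1}(0)\in P$ and $\kappa'=(1+\kappa)/2$. For $\sigma>0$ we work in
the cone
\[
D=x_*+\{x^0+\kappa'|x'|<\sigma\}.
\]
Clearly $D-\Gamma\subset D$. A point $x_*+x$ outside $P$ satisfies
$x^0>-\kappa|x'|-C\eps|x|$. So $D\setminus P$ lies in a ball of radius
$O(\sigma)$ about $x_*$.

We use the time function
\[
\tau=\int_0^{\chi^0}\beta(s)^2ds+\int_0^{\tilde\chi^0}\beta(s)^2ds+\mathrm{const},
\]
normalized by $\inf_{D\setminus P}\tau=0$. It is continuous and lies in
$W^{1,1}_{loc}$. We have $\tau(x-y)\le\tau(x)$ for $y\in\Gamma$, and
\begin{equation}\label{dtau}
\d_a\tau=w^2(\delta_a^0+O(\eps)).
\end{equation}
For $\gamma>0$ and $\nu\in\{-1,0,1\}$ we define
\[
\|f\|_\nu=\|w^\nu e^{-\gamma\tau}f\|_{L^2(D)},\qquad
\cA_jf(x)=2^{jd}\int_{\Gamma\cap\{|y|\le2^{-j}\}}|f(x-y)|\,dy .
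\]
Implicit constants are independent of $\gamma$, $\sigma$ and $j$.

\begin{lemma}\label{avg}
We have $\|\cA_jf\|_\nu\lesssim\|f\|_\nu$. Consequently, if $-1\le\nu\le\nu+l\le1$,
then
\begin{equation}\label{mixed}
\|w^l\cA_jf\|_\nu+\|\cA_j(w^lf)\|_\nu\lesssim\|f\|_{\nu+l}.
\end{equation}
\end{lemma}

\begin{proof}
On $D$ we have $e^{-\gamma\tau}\cA_jf\le\cA_j(1_De^{-\gamma\tau}f)$. So it is
enough to bound $\cA_j$ on $L^2(\R^d,w^{2\nu}dx)$. For $\nu=0,1$, the
Cauchy--Schwarz inequality and Fubini's theorem give
\[
\int w^{2\nu}(\cA_jf)^2\lesssim\int M(w^{2\nu})|f|^2\lesssim\int w^{2\nu}|f|^2 .
\]
For $\nu=-1$ we integrate
$w^{-2}(\cA_jf)^2\le w^{-2}\cA_j(w^2)\cA_j(w^{-2}|f|^2)\lesssim\cA_j(w^{-2}|f|^2)$.
\end{proof}

Let $\Pi_j(x)$ be the $\la\cdot,\cdot\ra$-orthogonal projection onto the normal
space of the smooth immersion $S_j\tilde X$ at $x$. This space is
$O(\eps)$-close to $\{0\}\times\R^k$. So the Minkowski product is positive on it
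and comparable to the Euclidean one.

\begin{lemma}\label{energy}
Let $W:\R^d\to\R^{d+k}$ be smooth and vanish on $P$, and put
$\theta_{ab}=\la\d_aS_j\tilde X,\d_bW\ra$. There is a constant $C_1$ such that,
for $\gamma\ge C_1(j+1)$,
\[
\|\d W\|_1\lesssim\|\theta\|_1+\gamma^{-1}\Bigl(2^{j/2}\|\theta\|_0
+\|\Pi_j\d_a(G_j^{ab}\d_bW)\|_{-1}\Bigr).
\]
\end{lemma}

\begin{proof}
Write $\Pi=\Pi_j$ and $p_b=\Pi\d_bW$. We have $|(1-\Pi)\d W|\lesssim|\theta|$, so
it remains to bound $p$. Since $\Pi(\d_a\Pi)\Pi=0$,
\[
\Pi\d_ap_b=\Pi\d_a\d_bW+\Pi(\d_a\Pi)(1-\Pi)\d_bW .
\]
By \eqref{blocks}, $|\d\Pi|\lesssim2^{j/2}w$. Hence the quantities
\[
H_a=\Pi(\d_0p_a-\d_ap_0),\qquad H=\Pi\d_a(G_j^{ab}p_b)
\]
satisfy
\begin{equation}\label{H}
\|H_a\|_{-1}+\|H\|_{-1}\lesssim2^{j/2}\|\theta\|_0+\|\Pi\d_a(G_j^{ab}\d_bW)\|_{-1}.
\end{equation}
Consider the energy current
\[
J^a=\tfrac12\delta_0^aG_j^{bc}\la p_b,p_c\ra-G_j^{ab}\la p_b,p_0\ra .
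\]
Because the $p_b$ are normal,
\[
\d_aJ^a=\tfrac12(\d_0G_j^{bc})\la p_b,p_c\ra+G_j^{ab}\la H_a,p_b\ra-\la H,p_0\ra .
\]
Put $e=\frac12\sum_b\la p_b,p_b\ra$. Then $J^0=(1+O(\eps))e$, and the spatial part
of $J$ has length at most $(1+O(\eps))e$. As $\kappa'<1$, the flux of $J$ out of
$D$ is nonnegative. By \eqref{dtau}, $J^a\d_a\tau\gtrsim w^2|p|^2$. The field $J$
has bounded support in $\overline D$, so the divergence theorem applies to
$e^{-2\gamma\tau}J$. Together with \eqref{Gj} it gives
\[
\gamma\|p\|_1^2\lesssim(j+1)\|p\|_1^2
+\Bigl(\|H\|_{-1}+\sum_a\|H_a\|_{-1}\Bigr)\|p\|_1 .
\]
We absorb the first term on the right and use \eqref{H}.
\end{proof}

\section{The difference of two solutions}\label{diff}

This section contains the proof of Proposition \ref{local}. Put
$V=X-\tilde X=Y-\tilde Y$. The function $V$, its gradient and its mollifications
all vanish on $P$. We take $\sigma$ so small that
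$\int_{D\setminus P}w^2\le1$ and that the closure of $D\setminus P$ lies in
$\Omega'=\chi^{-1}(\Omega)\cap\tilde\chi^{-1}(\Omega)$.

The continuous field $G^{ab}\d_bX-\tilde G^{ab}\d_b\tilde X$ vanishes on $P$. It
is divergence free in $\Omega'\setminus P$ by hypothesis (c). No divergence is
carried by $\d P$. To see this, multiply a test function by
$\min(1,(\varrho/\eta-1)_+)$, where $\varrho=\chi^0-\psi(\chi')$. The gradient of
this factor is $O(1/\eta)$ on a layer of measure $O(\eta)$, and on that layer the
field is $o(1)$ as $\eta\to0$. Therefore
\begin{equation}\label{deq}
\d_a(G^{ab}\d_bV)=-\d_a\bigl((G-\tilde G)^{ab}\d_b\tilde X\bigr)\quad\text{in }D.
\end{equation}

Fix an integer $N\ge1$, and measure $V$ by
\[
a_j=2^{-j/2}\|\d R_jV\|_1,\qquad A=\max_{0\le j\le N}a_j+2^{-N/2}.
\]
We have $\|\d V\|_1\lesssim1$, because $\tau\ge0$ on $D\setminus P$. Hence
$a_j\lesssim2^{-j/2}$, and so
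\begin{equation}\label{aj}
\sup_{j\ge0}a_j\lesssim A,\qquad\sum_{j\ge0}a_j\lesssim NA .
\end{equation}
Recall that $S_i=R_i^2$, so that $\Delta_i=(R_{i+1}-R_i)(R_{i+1}+R_i)$. From
\eqref{kernel} and Lemma \ref{avg} we obtain
\begin{equation}\label{V}
\begin{aligned}
\|\d^lS_iV\|_1&\lesssim2^{(l-1/2)i}a_i&&(l\ge1),\\
\|\d^l\Delta_iV\|_1&\lesssim2^{(l-1/2)i}(a_i+a_{i+1})&&(l\ge0).
\end{aligned}
\end{equation}

We shall apply Lemma \ref{energy} to $W=R_jV$. The next two lemmas estimate its
right hand side.

\begin{lemma}\label{tangent}
Let $\theta_{ab}=\la\d_aS_j\tilde X,\d_bR_jV\ra$. Then
\[
\|\theta\|_0\lesssim(j+1)A,\qquad\|\theta\|_1\lesssim\eps2^{j/2}A .
\]
\end{lemma}

\begin{proof}
We say that a function has \emph{order} $i$ if it is bounded by
\[
C\bigl(\rho_i\cA_jh+\cA_j(\rho_ih)\bigr)\quad\text{for some $h$ with }
\|h\|_1\lesssim2^{i/2}A .
\]
By \eqref{mixed} and $\rho_i\le2^{-i/2}w$, such a function is $O(A)$ in
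$\|\cdot\|_0$. Since $\rho_i\le\eps$, it is $O(\eps2^{i/2}A)$ in $\|\cdot\|_1$. So
it suffices to write $\theta$ as a sum of boundedly many terms of each order
$i=0,\dots,j$.

Put $f_i=\d_aS_i\tilde Y$. Subtracting the two gauge conditions \eqref{normal}
gives $\la e_a,V\ra=-B_a(V,Y)-B_a(\tilde Y,V)$. Hence
\begin{equation}\label{theta}
\theta_{ab}=-\d_bR_jB_a(V,Y)+\la f_j,\d_bR_jV\ra-\d_bR_j\sum_{i\ge0}\la f_i,\Delta_iV\ra .
\end{equation}

The first term is $-\sum_i\d_bR_j\la\d_aS_iV,\Delta_iY\ra$. For $i<j$ we let
$\d_b$ fall on the product. By \eqref{blocks} and \eqref{V} the result has order
$i$, with $h=2^{-i}|\d^2S_iV|+|\d S_iV|$. For $i\ge j$ we let $\d_b$ fall on the
kernel of $R_j$. Since $\rho_i\le\rho_j$, the sum of these terms has order $j$,
with $h=\sum_{i\ge j}2^{j-i}|\d S_iV|$.

In the last term of \eqref{theta} we sum by parts over $i<j$:
\begin{align*}
\d_b\sum_{i<j}\la f_i,\Delta_iV\ra={}&\la f_j,\d_bS_jV\ra-\la f_0,\d_bS_0V\ra\\
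&+\sum_{i<j}\bigl(\la\d_bf_i,\Delta_iV\ra-\la f_{i+1}-f_i,\d_bS_{i+1}V\ra\bigr).
\end{align*}
We have $|f_0|\lesssim\eps=\rho_0$ and
$2^{-i}|\d f_i|+|f_{i+1}-f_i|\lesssim\rho_i$. So after applying $R_j$, the second
term on the right has order $0$ and the $i$-th summand has order $i$.

Since $V=S_jV+\sum_{i\ge j}\Delta_iV$, what remains of \eqref{theta} at the point
$x$ is
\begin{align*}
&\int\varphi_j(x-y)\la f_j(x)-f_j(y),\d_bS_jV(y)\ra\,dy\\
&\qquad+\sum_{i\ge j}\int\d_b\varphi_j(x-y)\la f_j(x)-f_i(y),\Delta_iV(y)\ra\,dy .
\end{align*}
By \eqref{tilt} and \eqref{V} this has order $j$, with
$h=|\d S_jV|+2^j\sum_{i\ge j}|\Delta_iV|$.
\end{proof}

\begin{lemma}\label{source}
For $0\le j\le N$,
\[
\|\Pi_j\d_a(G_j^{ab}\d_bR_jV)\|_{-1}\lesssim2^{j/2}NA .
\]
\end{lemma}

\begin{proof}
Since $D-\Gamma\subset D$, we may apply $R_j$ to \eqref{deq}. In $D$ this gives
\begin{equation}\label{split}
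\d_a(G_j^{ab}\d_bR_jV)=-\d_aR_j\bigl((G-\tilde G)^{ab}\d_b\tilde X\bigr)+\mathcal E[V],
\end{equation}
where
\[
\mathcal E[f](x)=\frac{\d}{\d x^a}\int\varphi_j(x-y)
\bigl(G_j^{ab}(x)-G^{ab}(y)\bigr)\d_bf(y)\,dy .
\]

\emph{The difference of the metrics.} We subtract the two formulas \eqref{gsum}.
By \eqref{blocks},
\[
|Q_i-\tilde Q_i|\lesssim w\bigl(2^{i/2}|\Delta_iV|+2^{-i/2}|\d\Delta_iV|
+2^{-3i/2}|\d^2S_iV|\bigr),
\]
and the terms with $S_0$ differ by $O(|\d S_0V|)$. So \eqref{V} and \eqref{aj}
yield
\[
\|G-\tilde G\|_0\lesssim\|g-\tilde g\|_0\lesssim\sum_{i\ge0}a_i\lesssim NA .
\]
The projection $\Pi_j(x)$ annihilates $\d_bS_j\tilde X(x)$. Hence \eqref{tilt}
gives
\[
|\Pi_j(x)\d_b\tilde X(y)|\lesssim2^{-j/2}(w(x)+w(y)),\qquad|x-y|\le2^{-j}.
\]
The projection of the first term on the right of \eqref{split} is therefore
bounded by
\[
C2^{j/2}\bigl(w\cA_j(G-\tilde G)+\cA_j(w(G-\tilde G))\bigr).
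\]
By \eqref{mixed} this is $O(2^{j/2}NA)$ in $\|\cdot\|_{-1}$.

\emph{The commutator.} For $i\ge j$ and $|x-y|\le2^{-j}$, \eqref{Gj} gives
\[
|G_j(x)-G(y)|+|G_j(x)-G_i(y)|\lesssim(j+1)2^{-j}(w(x)^2+w(y)^2).
\]
So the kernel acting on $\d f$ in $\mathcal E[f]$ is
$O\bigl((j+1)2^{jd}(w(x)^2+w(y)^2)\bigr)$. By \eqref{mixed} and \eqref{V},
\[
\|\mathcal E[S_jV]\|_{-1}\lesssim(j+1)\|\d S_jV\|_1\lesssim(j+1)2^{j/2}A .
\]
For $f=\Delta_iV$ with $i\ge j$ we write
\[
G_j(x)-G(y)=(G_j(x)-G_i(y))+(G_i(y)-G(y)).
\]
The second part contributes at most $C2^{j-i}\|\d\Delta_iV\|_1$, by \eqref{Gj}. In
the first part we integrate by parts in $y$. The new kernel satisfies
\[
\bigl|\d_x\d_y\bigl[\varphi_j(x-y)(G_j(x)-G_i(y))\bigr]\bigr|
\lesssim(i+1)2^j2^{jd}(w(x)^2+w(y)^2),
\]
so this part contributes at most $C(i+1)2^j\|\Delta_iV\|_1$. Thus
\[
\|\mathcal E[\Delta_iV]\|_{-1}\lesssim(i+1)2^j2^{-i/2}A .
\]
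The series $V=S_jV+\sum_{i\ge j}\Delta_iV$ converges in $C^1$. Summing over
$i\ge j$ we find $\|\mathcal E[V]\|_{-1}\lesssim(j+1)2^{j/2}A$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
Take $\gamma=KN$ with $K\ge2C_1$. Lemmas \ref{energy}, \ref{tangent} and
\ref{source} give
\[
a_j\le C(\eps+K^{-1})A,\qquad0\le j\le N,
\]
where $C$ depends only on $n,k,\delta,\kappa,\Lambda$. Fix $\eps$ and $K$ so that
$C(\eps+K^{-1})\le1/2$. Then $A\le A/2+2^{-N/2}$, that is, $A\le2^{1-N/2}$.

The constant $K$ does not depend on $\sigma$, and $\tau$ is continuous. So we may
choose $\sigma$ so small that $K\tau\le1/4$ on $D\setminus P$. For fixed $j$ and
all $N\ge\max(j,1)$ we obtain
\[
\|\d R_jV\|_{L^2(D)}\le e^{N/4}\,2^{j/2}\,2^{1-N/2}.
\]
As $1/4<\frac12\log2$, the right hand side tends to zero as $N\to\infty$. Hence
$\d R_jV=0$ in $D$ for every $j$, and so $\d V=0$ in $D$. Since $V(x_*)=0$, we
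conclude that $X=\tilde X$ in the neighborhood $D$ of $x_*$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Solutions in Sobolev spaces}

We now prove Theorem \ref{uncond}, so $k=1$ and $s$ satisfies \eqref{range}. In
particular $s-1>n/2\ge1$. Constants in this section may depend on $s$, $R$ and
$c$.

\begin{lemma}\label{tang}
Let $u,v$ be weak solutions with values in $\cD(R,c)$ on $[t_0,t_0+h]$, where
$h\le1$. Then $\d u$ is H\"older continuous in time with values in $L^\infty$,
with bounds depending only on $s,R,c$. If $u[t_0]=v[t_0]$, then
\[
\|u[t_0+h]-v[t_0+h]\|_{\cH^1}\lesssim h^{1+\vartheta},\qquad
\vartheta=\frac{s-2}{s-1}>0 .
\]
\end{lemma}

\begin{proof}
For $k=1$ the map $\d u\mapsto U$ in \eqref{system} is a diffeomorphism from the
set of timelike gradients onto $\R^d$. The gradients of $u$ and $v$ stay in a
fixed compact subset of this set. Since $F(0)=0$, Moser's inequality bounds
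$F(\d u)$ and $F(\d v)$ in $H^{s-1}$. By \eqref{system}, $\d u$ is Lipschitz in
time with values in $L^2$. Interpolation with the $H^{s-1}$ bound gives the first
claim.

Let $e(t)=\|\d u(t)-\d v(t)\|_{L^2}$. Interpolating again,
\[
e(t)\lesssim\int_{t_0}^t\|F(\d u)-F(\d v)\|_{H^1}\,dt'
\lesssim\int_{t_0}^te(t')^\vartheta\,dt' .
\]
Since $e$ is bounded, this gives first $e(t)\lesssim t-t_0$ and then
$e(t)\lesssim(t-t_0)^{1+\vartheta}$. Finally $\|u-v\|_{L^2}\le\int e\,dt'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uncond}]
The solutions of Theorem \ref{ait} have gradient in
$L^\infty\cap L^2_tC_x^{1/2+\delta_0}$, where we may assume $\delta_0<1/2$. By
interpolation the gradient lies in $L^q_tC^{1/2}_x$ with $q=2+4\delta_0$. So
Theorem \ref{main} applies to them. It shows that $\Phi_t$ does not depend on
$R$ and $c$, and that $\Phi_t\Phi_hf=\Phi_{t+h}f$ whenever both sides are defined.

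Choose $R$ and $c$ so that $u$ and $v$ take values in $\cD(R,c)$. By Theorem
\ref{ait} and the first claim of Lemma \ref{tang}, there are $R'\ge R$ and
$T_1\in(0,1]$ such that $\Phi_t\cD(R,c)\subset\cD(R',c/2)$ for $t\le T_1$. We
decrease $T_1$ so that \eqref{lip} holds on $\cD(R',c/2)$ for $t\le T_1$, with a
constant $L'$.

Let $t\le\min(T,T_1)$ and $h=t/N$. We telescope and use \eqref{lip}, the
inequality $s_0\le1$, and Lemma \ref{tang}:
\begin{align*}
\|u[t]-\Phi_tu[0]\|_{\cH^{s_0}}
&\le\sum_{i=1}^N\bigl\|\Phi_{t-ih}u[ih]-\Phi_{t-ih}\Phi_hu[(i-1)h]\bigr\|_{\cH^{s_0}}\\
&\le L'\sum_{i=1}^N\bigl\|u[ih]-\Phi_hu[(i-1)h]\bigr\|_{\cH^1}
\lesssim Nh^{1+\vartheta}.
\end{align*}
Letting $N\to\infty$ gives $u[t]=\Phi_tu[0]$. The same holds for $v$, so $u=v$ up
to time $\min(T,T_1)$. Finitely many such steps cover $[0,T]$.
\end{proof}

\appendix
\section{Appendix}

Here we verify that the graph of a solution $u$ as in Theorem \ref{main}
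satisfies \eqref{param}. The last $k$ components of \eqref{param} are \eqref{ms}.
The others state that $\d_aG^{ab}=0$. With $\mathcal L$ and $\pi^a$ as in the
proof of Lemma \ref{morrey},
\[
G^{ab}m_{bc}=\mathcal L\,\delta^a_c-\pi^a\cdot\d_cu=:T^a_c(\d u).
\]
So we must show that the stress tensor $T$ is divergence free. We use the
commutator argument of Constantin, E and Titi \cite{CET}.

We work in a cube on which \eqref{point} holds and $\d u$ takes values in a
compact convex set of timelike gradients. Let $\eta_\ell\ge0$ be a standard
mollifier at scale $\ell$, and put
\[
u_\ell=\eta_\ell*u,\qquad r^a_\ell=\eta_\ell*\pi^a(\d u)-\pi^a(\d u_\ell).
\]
Since $u_\ell$ is smooth and $\d_a\pi^a(\d u)=0$,
\[
\d_aT^a_c(\d u_\ell)=-\d_a\pi^a(\d u_\ell)\cdot\d_cu_\ell=\d_ar^a_\ell\cdot\d_cu_\ell .
\]
Expand $\pi^a$ about $\d u_\ell(x)$. The linear term has average zero, so
\eqref{point} gives $|r_\ell(x)|\lesssim\ell\,\beta_0(x^0)^2$. Lemma \ref{morrey}
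also gives $|\d^2u_\ell|\lesssim\ell^{2\delta-1}$. For a test function $\zeta$ we
therefore have
\[
\Bigl|\int T^a_c(\d u_\ell)\,\d_a\zeta\,dx\Bigr|
=\Bigl|\int r^a_\ell\cdot\d_a(\zeta\,\d_cu_\ell)\,dx\Bigr|
\lesssim\ell^{2\delta}\|\beta_0\|_{L^2}^2 .
\]
Since $\d u_\ell\to\d u$ uniformly, the limit $\ell\to0$ yields
$\d_aT^a_c(\d u)=0$.

\begin{thebibliography}{12}

\bibitem{AIT} Albert Ai, Mihaela Ifrim, and Daniel Tataru.
\newblock The time-like minimal surface equation in Minkowski space: low
regularity solutions.
\newblock {\em Invent. Math.}, 235:745--891, 2024. arXiv:2110.15296.

\bibitem{Bo} Jean-Michel Bony.
\newblock Calcul symbolique et propagation des singularit\'es pour les
\'equations aux d\'eriv\'ees partielles non lin\'eaires.
\newblock {\em Ann. Sci. \'Ecole Norm. Sup.}, 14:209--246, 1981.

\bibitem{Br} Alberto Bressan.
\newblock {\em Hyperbolic systems of conservation laws. The one-dimensional
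Cauchy problem}.
\newblock Oxford University Press, 2000.

\bibitem{CR} Ronald R. Coifman and Richard Rochberg.
\newblock Another characterization of BMO.
\newblock {\em Proc. Amer. Math. Soc.}, 79:249--254, 1980.

\bibitem{CET} Peter Constantin, Weinan E, and Edriss S. Titi.
\newblock Onsager's conjecture on the energy conservation for solutions of
Euler's equation.
\newblock {\em Comm. Math. Phys.}, 165:207--209, 1994.

\bibitem{CDS} Sergio Conti, Camillo De Lellis, and L\'aszl\'o Sz\'ekelyhidi Jr.
\newblock $h$-principle and rigidity for $C^{1,\alpha}$ isometric embeddings.
\newblock In {\em Nonlinear partial differential equations}, Abel Symp. 7, pages
83--116. Springer, 2012.

\bibitem{HKM} Thomas J. R. Hughes, Tosio Kato, and Jerrold E. Marsden.
\newblock Well-posed quasi-linear second-order hyperbolic systems with
applications to nonlinear elastodynamics and general relativity.
\newblock {\em Arch. Rational Mech. Anal.}, 63:273--294, 1977.

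\bibitem{KK} Jun Kato and Herbert Koch.
\newblock Uniqueness of the modified Schr\"odinger map in
$H^{3/4+\varepsilon}(\R^2)$.
\newblock {\em Comm. Partial Differential Equations}, 32:415--429, 2007.

\bibitem{Mi} Olaf Milbredt.
\newblock The Cauchy problem for membranes.
\newblock arXiv:0807.3465, 2008.

\bibitem{MR} Georgios Moschidis and Igor Rodnianski.
\newblock On well-posedness for the timelike minimal surface equation.
\newblock arXiv:2504.01244, 2025.

\bibitem{ST} Hart F. Smith and Daniel Tataru.
\newblock Sharp local well-posedness results for the nonlinear wave equation.
\newblock {\em Ann. of Math.}, 162:291--366, 2005.

\bibitem{Yu} Victor I. Yudovich.
\newblock Non-stationary flows of an ideal incompressible fluid.
\newblock {\em Zh. Vychisl. Mat. Mat. Fiz.}, 3:1032--1066, 1963.

\end{thebibliography}
\end{document}
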